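\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}[1]{\mathbf{O}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{Which Finite Groups Are Symmetry Groups of Perfect Polytopes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robertson's book ``Polytopes and Symmetry'' \cite{Ro} calls a convex polytope
perfect if its shape is determined by the action of its symmetry group on its
faces. There are nine perfect polyhedra, with three symmetry groups between
them. From dimension four on the classification has remained open, and the
known constructions rely on one-dimensional fixed point spaces of the group.\\
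We prove that for $n\ge4$ a finite subgroup of $\OO{n}$ is the symmetry group
of a perfect $n$-polytope if and only if it is irreducible. Each such group
belongs to infinitely many perfect polytopes, and their metric invariants
generate all real algebraic numbers. We also give an explicit series of
vertex-transitive perfect $4$-polytopes whose symmetry groups have no
odd-dimensional fixed point space. The smallest has $24$ vertices.
\end{abstract}

\section{Introduction}
A symmetric polytope can usually be deformed without losing symmetry. A prism
over a regular pentagon may be made taller, and a cube may be truncated more
or less deeply. The regular polytopes admit no such deformation, and
Robertson \cite{Ro} made this property into a definition.

Let $P\subset\R^n$ be a convex $n$-polytope whose vertices have their centroid
at the origin, and let $G(P)\subset\OO{n}$ be its symmetry group. A polytope
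$Q$ is \emph{symmetry equivalent} to $P$ if, after moving $Q$ by an isometry,
we have $G(Q)=G(P)$ and the two face lattices are equivariantly isomorphic.
The polytope $P$ is \emph{perfect} if every such $Q$ is similar to $P$. The
basic problem is to find the perfect polytopes, and its first step is to find
their groups. In low dimensions the answer is short.

\begin{thm}[Robertson \cite{Ro}]
The perfect polygons are the regular ones. The perfect polyhedra are the five
Platonic solids, the cuboctahedron, the icosidodecahedron, and the polars of
the last two.
\end{thm}

So in $\R^3$ only the three irreducible reflection groups occur. In higher
dimensions the main source of examples is the following criterion. A vector
$x\ne0$ is a \emph{node} of a group if the isotropy subgroup of $x$ has a
one-dimensional fixed point space. A vertex which is a node can only move
radially, and this gives:

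\begin{thm}[see \cite{Ge1}]\label{thm:nodal}
If $G(P)$ is transitive on the vertices of $P$ and these are nodes, then $P$
is perfect.
\end{thm}

Rostami conjectured that the perfect $4$-polytopes form a specific list of
Wythoffian polytopes; see \cite{Ma,Ge1}. G\'evay \cite{Ge1} disproved this and
pointed out that the classification is open. He went on to construct
non-Wythoffian examples \cite{Ge2}. There are also semi-nodal examples, in
which both $P$ and its polar have some vertices that are not nodes
\cite{Ge2,GM}. To our knowledge all of these constructions start from nodes.
It was not known which groups occur in any dimension $n\ge4$, nor whether the
group of a perfect polytope must have a node at all.

We answer both questions. For $n\ge4$ every irreducible finite group occurs,
and it does so with polytopes none of whose vertices is a node. For one fixed
group the number of vertex orbits is unbounded and every real algebraic
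number is needed. We therefore offer no list of the perfect polytopes: already
for a single group in $\R^4$, such a list would have to involve all real
number fields.

The closest earlier results outside the theory of perfect polytopes concern
realization spaces without prescribed symmetry. Richter-Gebert \cite{RG}
proved that these spaces are universal for $4$-polytopes, but his polytopes
keep free parameters. Adiprasito and Ziegler \cite{AZ} constructed infinitely
many $4$-polytopes with a bounded number of parameters, and infinitely many
projectively unique polytopes in dimension $69$. Adiprasito and Padrol
\cite{AP} made every algebraic polytope a face of a projectively unique one.
Both papers remove the last parameters by raising the dimension. This is not
possible here, since the group prescribes the dimension.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:series}
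states the main results. Section~\ref{sec:rigid} describes the point sets
which take over the role of the nodes. Section~\ref{sec:proofs} contains the
proofs, apart from an arithmetic lemma which is proved in
Section~\ref{sec:arith}.

\section{Polytopes, their realizations and quaternion notation}
\label{sec:notation}
A \emph{realization} of an $n$-polytope $P$ is a bijection $f$ from its
vertices to those of an $n$-polytope $Q$ which induces an isomorphism of face
lattices. Thus $P$ is perfect if $Q$ is similar to $P$ for every
$G(P)$-equivariant realization. We use two facts throughout. The vertices of a
$k$-face span a $k$-flat which contains no other vertex, and no three vertices
are collinear.

Flats are intersected in projective space. A \emph{frame} of a $k$-flat
consists of $k+2$ points of which any $k+1$ span the flat. A projective
transformation of the flat is determined by its values on a frame. A
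\emph{reflection} always means a reflection in a hyperplane, its
\emph{mirror}. Points and functions are called \emph{algebraic} if their
coordinates or coefficients are real algebraic numbers.

We write $\F(P)$ for the field generated by the ratios of squared distances
between vertices of $P$. It is a similarity invariant. Coordinates with
respect to a simplex of vertices can be computed from a Gram matrix, so $P$
is affinely equivalent to a polytope with vertices in $\F(P)^n$.

As in \cite{CS} we identify $\R^4$ with the quaternions and write $[l,r]$ for
the rotation $x\mapsto\bar lxr$, where $l,r$ are unit quaternions. For odd
$m\ge3$ put
\[
G_m=\langle[e^{i\pi/m},1],\,[1,i],\,[1,j],\,[j,j]\rangle\subset\SO{4}.
\]
This is the group $\pm[D_{2m}\times D_4]$ of \cite{CS}, called $G_3(m)$ in
\cite{LM}.

\begin{thm}[Lauterbach and Matthews \cite{LM}]\label{thm:LM}
The group $G_m$ has order $16m$ and acts absolutely irreducibly. Every
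nontrivial isotropy subgroup of a nonzero vector has order $2$ and a
two-dimensional fixed point space.
\end{thm}

In particular $G_m$ has no nodes. It preserves the torus $T$ of the points
\[
x(\varphi,\theta)=e^{i\theta}(\cos\varphi+j\sin\varphi)
=x(\varphi+\pi,\theta+\pi).
\]
The four generators send $(\varphi,\theta)$ to
\begin{equation}\label{eq:action}
(\varphi,\theta-\tfrac\pi m),\quad(-\varphi,\theta+\tfrac\pi2),\quad
(\varphi+\tfrac\pi2,\theta),\quad(\varphi,-\theta).
\end{equation}

\section{Series of Polytopes}\label{sec:series}
We begin with explicit examples. For odd $m\ge3$ there is a unique
$\alpha\in(0,\frac\pi8)$ with
\begin{equation}\label{eq:alpha}
\cos\tfrac{\pi}{2m}\,\cos\bigl(\tfrac\pi4-2\alpha\bigr)=\cos\tfrac\pi4 .
\end{equation}
Let $P_m$ be the convex hull of the $G_m$-orbit of $x(\alpha,0)$.

\begin{thm}\label{thm:series}
\begin{enumerate}
\item $P_m$ is a vertex-transitive $4$-polytope with $8m$ vertices, and
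$G(P_m)=G_m$. In particular no vertex of $P_m$ or of its polar is a node.
\item $P_m$ is perfect.
\end{enumerate}
\end{thm}

So the condition on nodes in Theorem~\ref{thm:nodal} is not necessary, even
for vertex-transitive polytopes. If we allow several vertex orbits, then any
irreducible group will do.

\begin{thm}\label{thm:groups}
Let $n\ge4$ and let $G\subset\OO{n}$ be finite.
\begin{enumerate}
\item If $G$ is the symmetry group of a perfect $n$-polytope, then $G$ acts
irreducibly on $\R^n$.
\item Let $G$ act irreducibly, let $\xi$ be a real algebraic number and let
$N$ be an integer. Then there is a perfect $n$-polytope $P$ such that
\begin{enumerate}
\item $G(P)=G$;
\item $P$ has more than $N$ orbits of vertices, and $\xi\in\F(P)$;
\item the isotropy subgroup of each vertex is trivial or generated by one
reflection, so that no vertex is a node.
\end{enumerate}
\end{enumerate}
\end{thm}

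Irreducibility is meant over $\R$. For instance, the quaternion group of
order $8$, acting by left multiplication, is the full symmetry group of
infinitely many dissimilar perfect $4$-polytopes.

\section{Rigid point sets}\label{sec:rigid}
In the absence of nodes the vertices have to be held in place by coplanarities
alone. We need a set of vertices which is rigid, and which stays rigid when
the rest of the polytope is attached to it.

Use coordinates $(s,u,t,v)$ on $\R^4$ and put
\[
\Phi(s,t)=(s,s^2,t,t^2),\qquad B=\{u>s^2,\ v>t^2\},\qquad
Z=[-2,6]^2\setminus[-2,2)^2 .
\]

\begin{thm}\label{thm:rigid}
Let $Y\subset[-1,1]^2$ be a finite set of algebraic points and let
$K\subset B$ be compact. There is a finite set $V$ with
$Y\subset V\subset Y\cup Z$ and the following property. For every finite
$K'\subset K$ the set $\conv(\Phi(V)\cup K')$ is a $4$-polytope, all points of
$\Phi(V)$ are vertices of it, and each of its realizations agrees on $\Phi(V)$
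with a projective transformation.
\end{thm}

As in the usual lifting of Delaunay subdivisions, an ellipse with horizontal
and vertical axes and no point of $V$ in its interior gives a face. We use
these faces to do arithmetic, in the manner of the von Staudt constructions
in \cite{RG,AP}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:series}}
1. Since $m$ is odd, \eqref{eq:action} shows that the orbit consists of the
two classes
\[
\varphi\in\alpha+\tfrac\pi2\Z,\ \ \theta\in\tfrac\pi m\Z
\qquad\text{and}\qquad
\varphi\in-\alpha+\tfrac\pi2\Z,\ \ \theta\in\tfrac\pi{2m}+\tfrac\pi m\Z,
\]
of $4m$ points each. They are vertices because they lie on the unit sphere,
and $P_m$ has dimension $4$ by irreducibility.

The torus $T$ is cut out of the sphere by the quadric $x_1x_4=x_2x_3$, whose
two rulings give the great circles $\varphi=\mathrm{const}$ and
$\theta=\mathrm{const}$. Any other great circle meets $T$ in at most four
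points, and a circle $\theta=\mathrm{const}$ contains at most four vertices.
Exactly four circles $\varphi=\mathrm{const}$ contain vertices, namely
$2m\ge6$ each. So every symmetry permutes these four circles. Three skew lines
lie on only one quadric, hence the symmetry preserves $T$ and both rulings.

The metric of $T$ is $d\varphi^2+d\theta^2$. A symmetry which fixes
$x(\alpha,0)$ therefore has the form
$(\varphi,\theta)\mapsto(\alpha\pm(\varphi-\alpha),\pm\theta)$. If the first
sign is negative, the vertex $x(-\alpha,\frac\pi{2m})$ goes to
$x(3\alpha,\pm\frac\pi{2m})$. This is not a vertex, as $0<4\alpha<\frac\pi2$.
So the symmetry is the identity or $[j,j]$, and $G(P_m)=G_m$.

2. Consider the vertices
\[
a=x(\alpha,0),\qquad b=x(\alpha+\tfrac\pi2,0),\qquad
c_\pm=x(\tfrac\pi2-\alpha,\pm\tfrac\pi{2m}).
\]
The scalar product of $x(\varphi,\theta)$ with $x(\alpha+\frac\pi4,0)$ is
$\cos\theta\cos(\varphi-\alpha-\frac\pi4)$. Its maximum on the first class is
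the right side of \eqref{eq:alpha}, attained exactly at $a$ and $b$. Its
maximum on the second class is the left side, attained exactly at $c_\pm$.
So $a,b,c_\pm$ are the vertices of a face.

For any value of $\alpha$, the points $a$, $b$ and
$\frac12(c_++c_-)=\cos\frac\pi{2m}\,x(\frac\pi2-\alpha,0)$ lie in the plane
$\R+\R j$, while $c_+-c_-$ is a nonzero vector orthogonal to this plane. Hence
$a,b,c_\pm$ are coplanar exactly when the midpoint of $c_\pm$ lies on the line
$ab$, and this is equation \eqref{eq:alpha}. So our face is a quadrilateral.

Let $f$ be an equivariant realization. The point $f(a)$ is fixed by $[j,j]$,
so after scaling $f(a)=x(\alpha',0)$. By equivariance all vertices of the new
polytope are obtained by replacing $\alpha$ with $\alpha'$. The quadrilateral
stays planar, so $\alpha'$ solves \eqref{eq:alpha}. Thus
$\alpha'\equiv\alpha$ or $\alpha'\equiv\frac\pi4-\alpha$ modulo $\pi$. In the
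first case the new polytope is $P_m$. In the second case it is the image of
$P_m$ under the orthogonal map
$x(\varphi,\theta)\mapsto x(\frac\pi4-\varphi,\theta)$. \qed

\subsection{Proof of Theorem \ref{thm:rigid}}
Apply Lemma~\ref{lem:arith} to the coordinates of the points of $Y$. This
gives a finite set $A\subset[-1,1]$ and a number $\eta>0$. Let $h<\eta$ be the
reciprocal of a sufficiently large integer, and put
\[
S=(h\Z\cap[-2,6])\cup A\cup(A+h).
\]
The set $V$ will be a subset of $S\times S$.

\paragraph{Patterns.}
We use three kinds of point patterns. Each is placed at a height $b\in h\Z$.
\begin{enumerate}
\item[(R)] For $s<s'$: the six points $\{s,s'\}\times\{b-h,b,b+h\}$.
\item[(P)] For $s_1<s_2<s_3<s_4$ with $s_1+s_4=s_2+s_3$: the eight points
\[
\{s_2,s_3\}\times\{b\pm2h\}\ \cup\ \{s_1,s_4\}\times\{b\pm h\}.
\]
\item[(Q)] For distinct $a_1,a_2,a_3\ge0$ with $3a_1^2+a_3^2=4a_2^2$: the
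points $(\pm a_k,b\pm\beta_kh)$, $k=1,2,3$, with independent signs. Here
$\beta=(8,7,2)$ if $a_1<a_3$, and $\beta=(0,1,2)$ if $a_1>a_3$.
\end{enumerate}
To these we attach ellipses with horizontal semi-axis $p$ and vertical
semi-axis $q$. Pattern (R) consists of two rectangles of height $h$. Each is
inscribed in an ellipse with $p=(s'-s)/\sqrt2$ and $q=h/\sqrt2$, and the other
two points lie outside this ellipse. Pattern (P) lies on the ellipse with
\[
p^2=\frac{4\alpha_2^2-\alpha_1^2}{3},\qquad
q^2=\frac{4\alpha_2^2-\alpha_1^2}{\alpha_2^2-\alpha_1^2}\,h^2,
\]
where $2\alpha_1=s_3-s_2$ and $2\alpha_2=s_4-s_1$. In (Q) we have
$3\beta_1^2+\beta_3^2=4\beta_2^2$, so $\beta_k^2$ is a decreasing affine
function of $a_k^2$. Hence this pattern also lies on an ellipse. It has
$p^2\le\frac{16}{15}\max a_k^2$, and $q/h$ depends only on the ratios of the
$a_k$.

We take the following patterns.
\begin{enumerate}
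\item (R) for all $s<s'$ in $S$ with exactly one element of $S$ between them.
\item (P) for all quadruples $(j,j+1,j+2,j+3)h$ and $(j,j+1,j+3,j+4)h$ in
$[-2,6]$, where $j\in\Z$.
\item (Q) for $(0,h,2h)$ and for $(0,2h,4h)$.
\item (P) for $(r,r+h,a,a+h)$, where $a\in A$ and $r\in\{-2,-2+h,-2+2h\}$.
\item (P) for $(a_1,a_2,a_2+h,a_3+h)$, where $a_1<a_2<a_3$ lie in $A$ and
$a_1+a_3=2a_2$.
\item (Q) for all triples in $A$ to which it applies.
\end{enumerate}

Next we choose the heights. The number of patterns in 3--6 does not depend on
$h$. Their ellipses lie in $\{s<\frac32\}$ and have $q=O(\sqrt h)$. We place
them at heights close to distinct fixed numbers in $(2,\frac52)$.

A pattern in 1 or 2, together with its ellipses, lies in the square of side
$6h$ about its centre $(a,b)$. The number of these patterns for which $a$ lies
in a given interval of length $12h$ is bounded independently of $h$. So we can
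give them bounded labels $k\in\{0,1,2,\dots\}$ such that patterns whose values
of $a$ differ by at most $6h$ have different labels. Put $b=c(a)+7hk$, where
$c(a)$ is $4$, $5$ or $3$ according as $a<\frac72$, $\frac72\le a<\frac92$ or
$a\ge\frac92$. Then the squares are disjoint. The map $c\circ c$ fixes none of
$3,4,5$, so for small $h$ no square meets the image of a square under
$(s,t)\mapsto(t,s)$.

Let $V$ consist of $Y$, all these patterns, and their images under
$(s,t)\mapsto(t,s)$. Then $Y\subset V\subset Y\cup Z$. No ellipse has a point
of $V$ in its interior, and only the intended points lie on it.

\paragraph{Faces.}
Let $P=\conv(\Phi(V)\cup K')$. The points of $\Phi(V)$ are extreme points of
the closure of $B$, so they are vertices. We refer to them by their
coordinates $(s,t)$. Choose $\delta>0$ with $u-s^2\ge\delta$ and
$v-t^2\ge\delta$ on $K$. For small $h$ the following affine functions are
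nonnegative on $\Phi(V)$ and positive on $K$:
\[
u-2s's+s'^2,\qquad u-(s'+s'')s+s's'',\qquad
\frac{u-2as+a^2}{p^2}+\frac{v-2bt+b^2}{q^2}-1 .
\]
Here $s'\in S$, the number $s''$ is a neighbour of $s'$ in $S$, and $(a,b)$ is
the centre of one of our ellipses.

Each \emph{row} $V\cap\{s=s'\}$ contains, by the patterns in 1, three points
whose second coordinates are consecutive in $S$. So each row is the vertex set
of a $2$-face, and two neighbouring rows form a facet, which we call a
\emph{slab}. The same holds for columns, and $P$ has dimension $4$. Each
rectangle of a pattern (R) is a $2$-face, and each pattern (P) or (Q) lies in
a facet.

From now on $f$ is a realization of $P$.

\paragraph{Product structure.}
Let $R_s$ be the plane spanned by the image of row $s$. Let $s<s'<s''$ be
consecutive in $S$, and consider the pattern
$\{s,s''\}\times\{t_1,t_2,t_3\}$ from 1. For $k=1,3$ the lines
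$f(s,t_2)f(s,t_k)$ and $f(s'',t_2)f(s'',t_k)$ are coplanar, so they meet in a
point of $R_s\cap R_{s''}$. These two points are different. Otherwise both
would equal $f(s,t_2)$, which is not in $R_{s''}$. Hence $R_s\cap R_{s''}$ is
a line.

The intersection $R_{s'}\cap R_{s''}$ is a line as well, since these rows form
a slab. The plane $R_{s''}$ meets the hyperplane spanned by $R_s$ and $R_{s'}$
only in a line. So the three planes have a line in common. It follows that all
row planes contain one line $L$. No vertex lies on $L$. In the same way all
column planes contain one line $L'$.

Suppose that $o\in L\cap L'$. Take points $(s,t_1),(s,t_2),(s,t_3)$ of $V$ in
consecutive columns. The hyperplane of the columns $t_1,t_2$ contains $o$ and
meets $R_s$ in the line $f(s,t_1)f(s,t_2)$. So $o$ lies on this line, and
likewise on $f(s,t_2)f(s,t_3)$. Then $o$ is the vertex $f(s,t_2)$, a
contradiction.

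Thus $L$ and $L'$ span a hyperplane $H$. If $H$ contained a point $f(s,t)$,
it would contain $R_s$ and hence three consecutive column planes, which is
impossible. We send $H$ to infinity. In suitable affine coordinates we obtain
\[
f(s,t)=(\sigma(s),\sigma'(t)),\qquad\sigma,\sigma':S\to\R^2 .
\]
It remains to show that $\sigma(s)=(s,s^2)$ up to an affine map. Every step
below applies equally to $\sigma'$.

\paragraph{Convex position.}
Lift the vertices $f(s,t)$, in their original coordinates, to the vectors
$(f(s,t),1)\in\R^5$, and divide by the two-dimensional subspace belonging to
$L$. Choosing one vertex in each row gives vectors $r_s\in\R^3$. In a suitable
basis $r_s=\gamma_s(1,\sigma(s))$ with $\gamma_s\ne0$.

Each slab of rows gives a linear form on $\R^3$ which vanishes on two
neighbouring vectors $r_s$ and is positive on all others. The sum of these
forms is positive on every $r_s$. So the $r_s$ span the cone over a convex
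polygon and lie over its vertices, in the order of $S$. This has two
consequences. No three points $\sigma(s)$ are collinear. Moreover, in the
linear relation between any four $r_s$ the signs alternate in the order of
$S$.

Now let $(a\pm\alpha_k,b\pm\beta_kh)$ be the points of a pattern (P) or (Q).
Their images lie in a hyperplane $\ell+\ell'=0$, where $\ell$ and $\ell'$ are
affine functions on the two factors $\R^2$. Neither function is constant,
since no three points $\sigma(s)$ or $\sigma'(t)$ are collinear. We get
\begin{equation}\label{eq:levels}
\ell(\sigma(a+\alpha_k))=\ell(\sigma(a-\alpha_k))
=-\ell'(\sigma'(b\pm\beta_kh))\quad\text{for all }k.
\end{equation}
In particular a pattern (P) makes the chords $\sigma(s_1)\sigma(s_4)$ and
$\sigma(s_2)\sigma(s_3)$ parallel.

\paragraph{The multiples of $h$.}
Put $\sigma_j=\sigma(jh)$ and $e_j=\sigma_{j+1}-\sigma_j$. We argue as for
affinely regular polygons \cite{FJ}. The first patterns in 2 give
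$e_{j-1}+e_{j+1}=\lambda_je_j$ with $\lambda_j\in\R$. By the second ones,
\[
e_{j-1}+e_j+e_{j+1}+e_{j+2}=\lambda_je_j+\lambda_{j+1}e_{j+1}
\]
is parallel to $e_j+e_{j+1}$. So all $\lambda_j$ have one value $\lambda$, and
$\sigma_{j-1}-\lambda\sigma_j+\sigma_{j+1}$ does not depend on $j$.

Let $\ell$ be a nonconstant affine function with
$\ell(\sigma_{j-1})=\ell(\sigma_{j+1})$. Then
\[
\ell(\sigma_{j\pm k})-\ell(\sigma_j)
=D_k(\lambda)\bigl(\ell(\sigma_{j+1})-\ell(\sigma_j)\bigr),
\]
where $D_0=0$, $D_1=1$ and $D_{k+1}=\lambda D_k-D_{k-1}+2$. In particular all
chords $\sigma_{j-k}\sigma_{j+k}$ are parallel. We have $D_2=\lambda+2$ and
$D_4=\lambda^2(\lambda+2)$. Let $\lambda'$ be the corresponding number for
$\sigma'$. For the two patterns in 3, equation \eqref{eq:levels} gives
\[
\frac{D_2(\lambda)}{D_1(\lambda)}
=\frac{D_8(\lambda')-D_2(\lambda')}{D_8(\lambda')-D_7(\lambda')}
=\frac{D_4(\lambda)}{D_2(\lambda)} .
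\]
The denominators are nonzero because no three points are collinear. Hence
$\lambda+2=\lambda^2$. The root $\lambda=-1$ would give
$\sigma_{j+3}=\sigma_j$, so $\lambda=2$. Thus $\sigma_j$ is a quadratic
polynomial in $j$. After an affine change of coordinates in each factor we
have $\sigma(s)=\sigma'(s)=(s,s^2)$ for $s\in S\cap h\Z$.

\paragraph{The remaining rows.}
Let $a\in A$ and write $\sigma(a)=(x,y)$, $\sigma(a+h)=(x',y')$. By the
patterns in 4 the polynomial
\[
(x-r-h)(y'-r^2)-\bigl(y-(r+h)^2\bigr)(x'-r)
\]
in $r$ has three roots. Its degree is at most $2$, so it vanishes
identically. The coefficient of $r^2$ gives $x'=x+h$. Substituting $r=x'$ and
$r=x-h$ then gives $y'=x'^2$ and $y=x^2$. So $\sigma(s)=(\tau(s),\tau(s)^2)$
for all $s\in S$, where $\tau$ is injective, fixes the multiples of $h$, and
satisfies $\tau(a+h)=\tau(a)+h$ for $a\in A$.

Two chords of the parabola are parallel when their endpoints have equal sums
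of abscissae. By the patterns in 5, the map $\tau$ therefore preserves all
relations $a_1+a_3=2a_2$ in $A$. In particular $\tau(-a)=-\tau(a)$.

For a pattern in 6, equation \eqref{eq:levels} now shows that
$\ell(\sigma(s))$ is a nonconstant affine function of $\tau(s)^2$, and that
$\ell'(\sigma'(t))$ is an affine function of $(t-b)^2$ for $t\in S\cap h\Z$.
So $\tau(a_k)^2$ is an affine function of $\beta_k^2$, and
$3\tau(a_1)^2+\tau(a_3)^2=4\tau(a_2)^2$. Since $\tau$ is odd on $A$, it
preserves every relation $3a_1^2+a_3^2=4a_2^2$ in $A$, including those with
negative entries or equal squares.

Finally we show that $\tau$ is close to the identity. In the linear relation
between four vectors $(1,\tau(s),\tau(s)^2)$ the signs alternate in the order
of the numbers $\tau(s)$. Comparing with the relation between the $r_s$, we
see that any four $\gamma_s$ have a positive product. As $|S|\ge5$, all
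$\gamma_s$ have the same sign. Let $a\in A$ and $r<a<r+h$ with $r\in h\Z$. In
the relation belonging to $r,a,r+h,r+2h$, the coefficients of $r$ and $r+h$
then have the same sign. This forces $r<\tau(a)<r+h$.

Hence $|\tau(a)-a|<\eta$ on $A$. By Lemma~\ref{lem:arith} the map $\tau$ is
the identity on $A$, and so on all of $S$. \qed

\subsection{Proof of Theorem \ref{thm:groups}}
1. Let $G=G(P)$, and let $\R^n=E\oplus E^\perp$ be a nontrivial invariant
splitting. Let $M_t$ be the identity on $E$ and multiplication by $t$ on
$E^\perp$. Then $M_t$ is an equivariant realization of $P$. A permutation of
the vertices which does not preserve distances at $t=1$ does not preserve
them for $t$ near $1$ either. So for these $t$ the polytope $M_tP$ has group
$G$ and is symmetry equivalent to $P$. If all these polytopes were similar to
$P$, then for two values $t\ne t'$ the similarities would induce the same
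permutation of the vertices. Then $M_tM_{t'}^{-1}$ would be a similarity,
which it is not.

2. We place a small rigid set near each point of an orbit, and tie
neighbouring sets together through additional vertices. Pairs which are mirror
images need a separate argument, because their common neighbours lie in the
mirror and contain no frame of $\R^n$.

After conjugation in $\OO{n}$ the matrices of $G$ are algebraic. Choose an
algebraic unit vector $x$ with trivial isotropy subgroup. By irreducibility
$\conv(Gx)$ is an $n$-polytope. Let $\Gamma$ be the set of those $g\in G$ for
which the segment from $x$ to $gx$ is an edge. The graph of a polytope is
connected, so $\Gamma$ generates $G$.

\begin{lem}\label{lem:links}
There are finite sets $W_g$ of algebraic points, $g\in\Gamma$, with the
following properties. Put $W=\bigcup_g GW_g$ and $O=\conv(Gx\cup W)$.
\begin{enumerate}
\item All points of $Gx\cup W$ are vertices of $O$. Their isotropy subgroups
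are trivial or generated by one reflection.
\item If $g$ is not a reflection, then $W_g$ is a frame of $\R^n$, and each
of its points is adjacent in $O$ to both $x$ and $gx$.
\item If $g$ is a reflection, then $W_g$ affinely spans the mirror, and $gx$
and all points of $W_g$ are adjacent to $x$.
\item $G(O)=G$.
\end{enumerate}
\end{lem}

\begin{proof}
From each orbit of edges of $\conv(Gx)$ choose one edge $e$, with endpoints
$x$ and $gx$ and midpoint $m$. We define $W_g$. If $g^2\ne1$ we also put
$W_{g^{-1}}=g^{-1}W_g$. This covers all of $\Gamma$.

The unit outer normals which expose exactly $e$ form a nonempty open subset
$\mathcal N$ of the unit sphere of $(x-gx)^\perp$. Choose distinct
$\nu_1,\dots,\nu_{n+2}\in\mathcal N$, and a vector $c\perp x-gx$, as follows.
If $g$ is not a reflection, put $c=0$. If in this case $g^2=1$, then $g$ acts
nontrivially on $\mathcal N$, and we make all $\nu_k$ and $g\nu_k$ distinct.
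If $g$ is a reflection, take the $\nu_k$ close together and a further
$\nu'\in\mathcal N$ away from them. Then choose $c$ with
$\langle\nu_k,c\rangle>0$ for all $k$ and $\langle\nu',c\rangle<-1$. For small
$\delta>0$ let $W_g$ consist of the points $w_k=m+\delta(c+\nu_k)$.

The function $\langle\nu_k,\cdot-m\rangle$ has a positive value of order
$\delta$ at $w_k$, and smaller values at the other points of $W$ near $m$. It
vanishes at $x$ and $gx$. On the rest of $Gx\cup W$ it is below a negative
constant. So $w_k$ is a vertex. The function $\langle x-gx,\cdot-m\rangle$
vanishes at all points of $W$ near $m$. Adding a suitable multiple of it, of
order $\delta$, exposes the segment from $w_k$ to $x$ or to $gx$. If $g$ is a
reflection, then $\nu'$ still exposes $e$. The points of $W$ have norm less
than $1$, so the points of $Gx$ are vertices. The isotropy subgroup of $w_k$
preserves $e$, so it is $\{1,g\}$ if $g$ is a reflection and trivial
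otherwise.

These properties persist if we move the $w_k$ slightly, inside the mirror
when $g$ is a reflection, and move their orbits with them. We move them to
sufficiently general algebraic positions. Then 1--3 hold, and different orbits
in $W$ have different norms. We can also arrange that
$\langle w_k,g'x-x\rangle\ne0$ whenever $g'\in G$ does not fix $w_k$. Indeed,
if $g$ is a reflection, then $g'x-x$ is orthogonal to its mirror only for
$g'\in\{1,g\}$. So each $w_k$ is determined within $W$ by its norm and its
scalar product with $x$.

A symmetry of $O$ preserves $Gx$. After composition with an element of $G$ it
fixes $x$, and hence every $w_k$. These points span $\R^n$, which proves 4.
\end{proof}

\paragraph{Supporting hyperplanes.}
Let $U=(Gx\cup W)\setminus\{x\}$. We call \emph{targets} the points of $W$
adjacent to $x$, and the points $gx$ with $g\in\Gamma$ a reflection. For each
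target $z$ choose $n$ pairwise non-proportional algebraic affine functions
which vanish at $x$ and $z$ and are positive on $U\setminus\{z\}$. We choose
them so that they span the $(n-1)$-dimensional space of affine functions
vanishing at $x$ and $z$. Let $\ell_1,\ell_2,\dots$ be the list of all these
functions.

Choose algebraic affine coordinates $(\zeta_0,\zeta)$, where
$\zeta=(\zeta_1,\dots,\zeta_{n-1})$, with origin at $x$. We require that
$\zeta_0>0$ on $U$ and that the positive $\zeta_0$-axis meets the interior of
$O$. After positive scaling $\ell_j=\zeta_0-\langle m_j,\zeta\rangle$. The
maximum of $\langle m_j,\zeta/\zeta_0\rangle$ on $U$ is $1$. So no $m_j$ is
zero or a positive multiple of another. After a general algebraic linear
change of $\zeta$ the same holds for the vectors $m_j'=(m_{j1},m_{j2})$. Thus
the unit vectors $d_j=m_j'/|m_j'|\in\R^2$ are distinct.

\paragraph{The model space.}
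Take a second copy of $\R^n$ with coordinates $(s,u,t,v,y_1,\dots,y_{n-4})$,
and put
\[
\rho=u+v-\tfrac14,\qquad\mu=u+v-\tfrac95(s+t)+\tfrac{161}{100}.
\]
The zero set of $\mu\circ\Phi$ is the circle $C$ with centre
$(\frac9{10},\frac9{10})$ and radius $\frac1{10}$. Define affine functions
$z_0,\dots,z_{n-4}$ by $\sum z_l=\mu$ and $z_l-z_0=y_l$. Let $E_l$ be the
$4$-flat on which all $z_k$ with $k\ne l$ vanish. It has the coordinates
$(s,u,t,v)$, and we write $\Phi_l:\R^2\to E_l$ for the corresponding copy of
$\Phi$. If $n=4$, then $E_0$ is the whole space. If $n>4$, any two of these
flats meet in their common hyperplane $\mu=0$, as in an iterated wedge
(compare \cite{Mc}).

The functions $\rho,s,t,u-v,y_l$ form an affine coordinate system. Its origin
lies in the open set
\[
B'=\{u>s^2,\ v>t^2,\ z_l>0\text{ for all }l\}.
\]
Fix $\kappa>0$ such that $B'$ contains every point at which these coordinates
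have modulus at most $\kappa$. First rescale $\zeta_3,\dots,\zeta_{n-1}$ so
that $|\zeta_k|<\kappa\zeta_0$ on $U$ for $k\ge3$. Then multiply $\zeta_1$ and
$\zeta_2$ by a common small positive rational factor. This gives the same
inequality for $k=1,2$. It makes all $|m_j'|$ as large as we like, and changes
neither the $d_j$ nor the other entries of the $m_j$.

For small rational $\eps>0$ define a projective transformation $\Psi$, which
maps $\{\rho>0\}$ onto $\{\zeta_0>0\}$, by
\[
(\zeta_0,\zeta)=\frac{\eps}{\rho}\,(1,s,t,u-v,y).
\]
Let $D$ be the union of the images under the $\Phi_l$ of
$\{(s,t)\in[-2,6]^2:|(s,t)|\ge\frac34\}$. We have $\rho>\frac14$ on $D$, so
$\Psi(D)$ lies within $O(\eps)$ of $x$. Hence for small $\eps$
\[
K=\Psi^{-1}\Bigl(W\cup\bigcup_{g\ne1}g\Psi(D)\Bigr)
\]
is a compact subset of $B'$.

\paragraph{Construction of $P$.}
Let $z$ be the target of $\ell_j$. Put $\chi=1-\zeta_0/\zeta_0(z)$ if
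$z\in W$, and $\chi=1$ otherwise. Define
\[
\tilde\ell_j=\ell_j+\eps c_j\chi,\qquad H_j=\{\tilde\ell_j=0\},
\]
with algebraic numbers $c_j$ close to $2|m_j'|$. The $n$ functions $\ell_j$ of
one target satisfy a single relation $\sum\lambda_j\ell_j=0$. We choose the
$c_j$ with $\sum\lambda_jc_j\ne0$. Since $\chi(x)=1$, the $n$ functions
$\tilde\ell_j$ are then linearly independent, and their hyperplanes have
exactly one common projective point. If $z\in W$, this point is $z$. If $z=gx$
for a reflection $g$, then the $\tilde\ell_j$ are $g$-invariant, and the
common point is the point $o_g$ at infinity in the direction $x-gx$.

Let $F_{jl}$ be the pullback of $\tilde\ell_j/(|m_j'|\zeta_0)$ under
$\Psi\circ\Phi_l$. It is a linear combination of $1,s,t,s^2,t^2$ with
algebraic coefficients. In model coordinates
\[
\tilde\ell_j/\zeta_0=1-\langle m_j,(s,t,u-v,y)\rangle+c_j\rho+O(\eps),
\]
where the last term is a constant. So by choosing the scale of
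$\zeta_1,\zeta_2$, then the $c_j$, and then $\eps$, we make the coefficients
of $F_{jl}$ as close as we like to those of
\[
F_j(s,t)=2\bigl(s^2+t^2-\tfrac14\bigr)-\langle d_j,(s,t)\rangle .
\]
We have $F_j\ge\frac12$ for $|(s,t)|\ge1$. At the point
$\frac{1+\sqrt5}{4}d_j$ the function $F_j$ vanishes and all other $F_k$ are
positive. We may therefore assume the following.
\begin{itemize}
\item All $F_{jl}$ are positive on $[-2,6]^2$ outside the open unit disc.
\item The ellipse $F_{jl}=0$ has an arc in $\frac34<|(s,t)|<1$ on which
$F_{kl}>0$ for all $k\ne j$.
\end{itemize}

The image under $\Phi$ of such an arc, or of $C$, spans a hyperplane and meets
each plane in at most four points. So we can form a set $Y_l$ of algebraic
points as follows.
\begin{itemize}
\item For each $j$, take four points of the arc of $F_{jl}=0$ whose images
under $\Phi$ are affinely independent.
\item Take five points of $C$, the same for all $l$, whose images form a frame
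of the hyperplane $\mu=0$ of $\R^4$.
\item In $[-1,-\frac45]^2$, take more than $N$ rational points whose images
contain a frame of $\R^4$, and a point $(\xi',-1)$ with $\Q(\xi')=\Q(\xi)$.
\end{itemize}
Let $V_l$ be the set which Theorem~\ref{thm:rigid} provides for $Y_l$. Here we
use the compact set $K$ if $n=4$, and the empty set if $n>4$. Put
\[
X=\Psi\Bigl(\bigcup_l\Phi_l(V_l)\Bigr)\subset\Psi(D),\qquad
P=\conv(GX\cup W).
\]
The polytope $P$ lies in $\{\zeta_0>0\}$, so $\Psi^{-1}(P)$ is a polytope with
the same face lattice. If $n=4$, it has the form considered in
Theorem~\ref{thm:rigid}. If $n>4$, all $z_k$ are nonnegative on it, and its
intersection with $E_l$ is the face $\conv\Phi_l(V_l)$. In both cases all
points of $X$, and so of $GX$, are vertices of $P$. For small $\eps$ the
points of $W$ are vertices too, and the points of $X$ have trivial isotropy
subgroups and lie in different orbits. This proves (c) and the first claim in
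(b).

The projective coordinates of the vertex $\Psi\Phi_0(\xi',-1)$, with respect
to the frame of $\Psi(E_0)$ coming from the rational points, generate
$\Q(\xi)$. They are projective invariants of the vertex set, so they lie in
$\F(P)$. This proves (b).

As $\eps\to0$ the polytope $P$ tends to $O$, whatever the sets $V_l$ are. So
for small $\eps$ every symmetry of $P$ is close to an element of $G(O)=G$. The
symmetries close to the identity then form a subgroup inside a small
neighbourhood of the identity of $\OO{n}$. Such a subgroup is trivial. This
proves (a).

\paragraph{$P$ is perfect.}
Let $f$ be a $G$-equivariant realization of $P$. We first claim that $f$
agrees on $X$ with a projective transformation $M$. For $n=4$ this is
Theorem~\ref{thm:rigid}.

For $n>4$ apply that theorem to the faces $\conv\Phi_l(V_l)$. In homogeneous
coordinates it gives injective linear maps into $\R^{n+1}$, defined on the
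five-dimensional subspaces belonging to the $E_l$. Because of the five points
on $C$, these maps can be scaled so that they agree on the common
four-dimensional subspace. Modulo this subspace, $\R^{n+1}$ is the direct sum
of the five-dimensional ones. So the maps are restrictions of one linear map.
The face $\{z_k=0\text{ for }k>l\}$ contains the vertices in $E_0,\dots,E_l$
but not all those in $E_{l+1}$. Hence each further flat raises the dimension
of the image, and the linear map is invertible. This proves the claim.

Each $\tilde\ell_j$ is nonnegative on $P$. On $X$ this holds by the choice of
the $Y_l$. If the target lies in $W$, then $\tilde\ell_j$ vanishes there. If
the target is $gx$, then $\tilde\ell_j\ge0$ on $gX$ by $g$-invariance. All
other vertices are close to points of $U$ at which $\ell_j$ is positive.
Moreover $H_j$ contains $n$ affinely independent points of $X$, namely four
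coming from $E_0$ and one from each other $E_l$. So $H_j\cap P$ is a facet,
and the images of its vertices span $M(H_j)$. Intersecting the $n$ hyperplanes
of one target gives
\begin{equation}\label{eq:targets}
f(w)=M(w)\quad\text{for every target }w\in W .
\end{equation}

We show that $M$ commutes with each $g\in\Gamma$.

(i) The case that $g$ is not a reflection. For $w\in W_g$ both $w$ and
$g^{-1}w$ are targets. By \eqref{eq:targets},
\[
M(w)=f(w)=gf(g^{-1}w)=gMg^{-1}(w).
\]
As $W_g$ is a frame, $M=gMg^{-1}$.

(ii) The case that $g$ is a reflection. For $w\in W_g$ the point $M(w)=f(w)$
is fixed by $g$. So $M$ preserves the mirror. Each of the $n$ facets
$H_j\cap P$ with target $gx$ contains two distinct vertices which are
exchanged by $g$. By equivariance the same holds for its image, so $M(H_j)$
passes through $o_g$. Hence $M(o_g)=o_g$. In homogeneous coordinates the
mirror and $o_g$ are the two eigenspaces of $g$, so $M$ commutes with $g$.

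Thus $M$ commutes with $G$. As $G$ is irreducible, the origin is its only
fixed point in projective space, and the hyperplane at infinity is its only
invariant hyperplane. So $M$ preserves both and is linear. The symmetric
matrix $M^TM$ commutes with $G$. Its eigenspaces are invariant, so it is
scalar, and $M$ is a similarity. Every orbit of vertices meets $X$ or contains
a target in $W$. Therefore $f=M$ on all vertices, and $P$ is perfect. \qed

\section{Midpoints and Squares}\label{sec:arith}
It remains to show that the two relations enforced by our patterns are enough
to isolate any algebraic number.

\begin{lem}\label{lem:arith}
Let $A_0\subset[-1,1]$ be a finite set of algebraic numbers. There are a
finite set $A=-A\subset[-1,1]$ containing $A_0\cup\{0,1\}$, and a number
$\eta>0$, with the following property. Let $\tau:A\to\R$ fix $0$ and $1$,
satisfy $|\tau(a)-a|<\eta$ for all $a$, and preserve all relations
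\[
a_1+a_3=2a_2\qquad\text{and}\qquad3a_1^2+a_3^2=4a_2^2
\]
which hold in $A$. Then $\tau$ is the identity.
\end{lem}

\begin{proof}
We start from $A_0\cup\{0,1\}$ and adjoin finitely many numbers in $[-1,1]$,
always together with their negatives. Then $\tau$ is odd, and it respects
every midpoint which we adjoin.

To make $\tau$ respect a product $z=xy$ of numbers already present, adjoin $z$
and the iterated midpoints
\[
\frac{x\pm y}2,\quad\frac{x\pm y}4,\quad\frac{z\pm1}2,\quad\frac{z\pm3}4 .
\]
Adjoin also the number $b\in[0,1]$ defined by
\[
4b^2=3\Bigl(\frac{x+y}4\Bigr)^2+\Bigl(\frac{z-3}4\Bigr)^2
=3\Bigl(\frac{x-y}4\Bigr)^2+\Bigl(\frac{z+3}4\Bigr)^2 .
\]
The second equality is equivalent to $z=xy$. Both equalities also hold for
$\tau(b),\tau(x),\tau(y),\tau(z)$, so $\tau(z)=\tau(x)\tau(y)$.

Let $\xi\in A_0$ be a root of the nonzero integer polynomial $p$. Adjoin the
powers of $\xi$ up to the degree of $p$ in the way just described. Write
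$p(\xi)$ as a sum of $2^k$ terms, each of which is $0$ or $\pm\xi^i$, and
adjoin the iterated midpoints which compute their mean. This mean is $0$, so
$p(\tau(\xi))=0$. If $\eta$ is less than the distance from $\xi$ to every
other root of $p$, then $\tau(\xi)=\xi$.

Doing this for all $\xi\in A_0$ gives the set $A$. The map $\tau$ fixes $A_0$,
hence all adjoined products and midpoints, and it satisfies $\tau(b)^2=b^2$
for each auxiliary number $b$. If $\eta$ is also less than every nonzero $b$,
then $\tau(b)=b$.
\end{proof}

\end{document}
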